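\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\title[Critical mass blow-up on domains]{A short proof of the lower bounds on the blow-up rate for the Schr{\"o}dinger equation with critical mass on a plane domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\nL}[1]{\|#1\|_2}

\begin{document}

\begin{abstract}
Banica proved that a critical mass solution of the cubic focusing
Schr{\"o}dinger equation on a bounded plane domain, with Dirichlet
conditions, cannot blow up more slowly than $(T-t)^{-1}$, and that blow-up
at a boundary point must be strictly faster. We prove both facts by applying
the sharp Gagliardo-Nirenberg inequality to three explicit modifications of
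the solution. No compactness argument is needed, and the ground state enters
only through its mass. The first bound is obtained on every open set, and the
second one is improved by a logarithm.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the cubic equation $i\partial_tu+\Delta u+|u|^2u=0$ on the whole
plane. Let $Q$ be the ground state, the positive radial decaying solution of
$\Delta Q+Q^3=Q$, and set $M=\nL{Q}^2$. Weinstein (\cite{We1}) proved the
sharp Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
\|v\|_4^4\leq\frac{2}{M}\,\nL{v}^2\,\nL{\nabla v}^2,\qquad v\in H^1(\R^2).
\end{equation}
It shows that when $\nL{v}^2<M$, the energy
$$E(v)=\frac12\nL{\nabla v}^2-\frac14\|v\|_4^4$$
controls the gradient, so that solutions of mass less than $M$ are global.
We say that $v$ has \emph{critical mass} if $\nL{v}^2=M$. The solution
$$\frac{1}{T-t}\,e^{\frac{i}{T-t}-i\frac{|x|^2}{4(T-t)}}\,
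Q\left(\frac{x}{T-t}\right)$$
has critical mass, and its gradient grows like $(T-t)^{-1}$. By a theorem of
Merle (\cite{Me}) it is, up to symmetries, the only $H^1$ solution of this
mass which blows up in finite time. Hmidi and Keraani (\cite{HK}) later
simplified this theory by means of a profile decomposition.

\bigskip

Let now $\Omega$ be an open subset of $\R^2$, and consider
$$(S_\Omega)\qquad\left\{\begin{array}{c}
i\partial_tu+\Delta u+|u|^2u=0,\\
u_{|\partial\Omega}=0.
\end{array}\right.$$
By a solution we mean a function $u\in\mathcal{C}([0,T[,H^1_0(\Omega))$ which
satisfies the equation in $H^{-1}(\Omega)$. We extend it by zero outside
$\Omega$. Such solutions conserve their mass and their energy (\cite{Vl},
\cite{OO}, \cite[Theorem 3.6.1]{Ca}), and we write $E_0=E(u(t))$. We say that
$u$ blows up at the time $T$ if $\nL{\nabla u(t)}\to\infty$ as $t\to T$. A
critical mass solution is said to blow up \emph{at the point $x_0$} if
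moreover
\begin{equation}\label{dirac}
|u(t)|^2\underset{t\to T}{\longrightarrow}M\delta_{x_0}
\end{equation}
in the sense of distributions. Since the mass is conserved, \eqref{dirac} then
holds against all bounded continuous functions.

Burq, G{\'e}rard and Tzvetkov (\cite{BGT}) constructed critical mass solutions
blowing up with the rate $(T-t)^{-1}$ at any interior point of a regular
bounded domain. Antonini (\cite{An}) showed that on the torus no slower rate
is possible at this mass. Banica (\cite[Theorem 1.3]{Ba}) proved the same
lower bound on regular bounded domains. She also proved that if the blow-up
point lies on the boundary of a regular domain, then
$(T-t)\nL{\nabla u(t)}\to\infty$. Our purpose is to give a simple proof of her
theorem, which we obtain in the following slightly stronger form.

\begin{theorem}\label{main}
Let $\Omega$ be an open subset of $\R^2$, and let $u$ be a critical mass
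solution of $(S_\Omega)$ which blows up at the finite time $T$.

i) The energy $E_0$ is positive, and for all $t\in[0,T[$,
$$\nL{\nabla u(t)}\geq\left(\frac{M^3}{384\pi E_0}\right)^{\frac12}\frac{1}{T-t}.$$

ii) Suppose that $u$ blows up at a point $x_0\in\partial\Omega$, and that the
complement of $\Omega$ contains an open triangle with vertex $x_0$. Then
$$\liminf_{t\to T}\frac{(T-t)\,\nL{\nabla u(t)}}{|\log(T-t)|}\geq
\frac{M}{4\sqrt{2E_0}}.$$
In particular $(T-t)\nL{\nabla u(t)}\to\infty$.
\end{theorem}

The triangle condition holds at every boundary point of a regular, or merely
Lipschitz, domain, bounded or not. In \cite{Ba}, blow-up at $x_0$ means that
$x(t)\to x_0$, where $x(t)$ is such that
\begin{equation}\label{profile}
\frac{e^{i\theta(t)}}{\lambda(t)}\,u\left(t,x(t)+\frac{\cdot}{\lambda(t)}\right)
\underset{t\to T}{\longrightarrow}Q\quad\mbox{in }H^1(\R^2),
\end{equation}
with $\theta(t)$ real and $\lambda(t)\to\infty$. This implies \eqref{dirac} by
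a change of variables, so Theorem \ref{main} contains both assertions of
Banica's theorem.

The proof in \cite{Ba} starts from \eqref{profile}, which rests on
concentration-compactness (\cite{Li}, \cite{We2}) and on the uniqueness of the
ground state (\cite{Kw}). It then proves that $x(t)$ converges, estimates a
virial, and, for ii), studies the limits of the rescaled domains. The method
of \cite{HK} gives a shorter way to \eqref{profile}, but it is still a
compactness method, and it leaves the other steps in place.

We use none of these steps. Apart from the conservation laws, the only result
we quote is \eqref{GN}, and we apply it to three functions.
\begin{itemize}
\item The function $e^{i\alpha\theta}u$ shows that the mass moves with bounded
speed. This is Banica's Cauchy-Schwarz inequality. The idea of integrating it
backwards from the time $T$ is also hers.
\item The function $\cos(k\cdot x+\gamma)\,u$, after an average in $\gamma$,
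shows that the Fourier transform of $|u|^2/M$ has modulus close to $1$ when
the gradient is large. Assertion i) then follows from Plancherel's formula,
without locating the blow-up point.
\item The function $|u|+\alpha e^{-2\mu|x-a|}$ bounds the energy from below
when $u$ vanishes on a disc. This gives ii).
\end{itemize}
The last two computations have classical ingredients. The second one uses the
IMS localization formula (\cite{CFKS}) and the familiar device of averaging
over the translates of a cut-off. It is a quantitative substitute for the
exclusion of dichotomy in \cite{Li}. The third one uses an exponential
barrier, as in Hopf's proof of the strong maximum principle. We have not found
the two resulting inequalities, Lemmas \ref{conc} and \ref{hole}, in the
literature.

\begin{remark}
Logarithmic corrections due to a Dirichlet boundary are known in stationary
minimization problems, see for instance \cite{YYT}. The rate
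$|\log(T-t)|/(T-t)$ is attained on $\R^2$ by the solutions of Martel and
Rapha{\"e}l (\cite{MR}), which have larger mass. It is expected in \cite{Ba}
that critical mass solutions never blow up on the boundary. We do not settle
this question.
\end{remark}

The three inequalities are proved in \S2. Assertion i) of Theorem \ref{main}
is deduced in \S\ref{rate}, and assertion ii) in \S\ref{bdry}. The remaining
subsections, \S\ref{point} and \S\ref{sector}, are not needed for the theorem.
They recover from the same inequalities the convergence to a Dirac mass, the
size of the virial, and Banica's non-explosion result in sectors.

\section{Three inequalities on general domains}

If $v\in H^1(\R^2)$ has critical mass, then $\rho=|v|^2/M$ is a probability
density. By \eqref{GN} we have $E(v)\geq0$, and so
\begin{equation}\label{L4}
\|v\|_4^4=2\nL{\nabla v}^2-4E(v)\leq2\nL{\nabla v}^2.
\end{equation}
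For a critical mass solution $u$ we set
$$\rho_t=\frac{|u(t)|^2}{M},\qquad V=\sqrt{\frac{8E_0}{M}}.$$
All integrals are over $\R^2$, and
$\widehat\rho(\xi)=\int e^{-i\xi\cdot x}\rho(x)\,dx$.

\subsection{The speed of the mass}
The first lemma and its proof come from \cite[\S2]{Ba}.

\begin{lemma}[Banica]\label{speed}
Let $u$ be a critical mass solution of $(S_\Omega)$, and let $\theta$ be a
real bounded Lipschitz function. Then
\begin{equation}\label{CS}
\left|\frac{d}{dt}\int\theta\rho_t\right|\leq
V\left(\int|\nabla\theta|^2\rho_t\right)^{\frac12}\leq V\|\nabla\theta\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
Pairing the equation with $\theta u\in H^1_0(\Omega)$ gives
$$\frac{d}{dt}\int\theta|u|^2=2J,\qquad
J=\int\Im(\overline{u}\,\nabla u)\cdot\nabla\theta.$$
For every real $\alpha$ the function $e^{i\alpha\theta}u$ has critical mass,
hence
\begin{equation}\label{phase}
0\leq E(e^{i\alpha\theta}u)=E_0+\alpha J+
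\frac{\alpha^2}{2}\int|\nabla\theta|^2|u|^2.
\end{equation}
Therefore $J^2\leq2E_0\int|\nabla\theta|^2|u|^2$, which is \eqref{CS}.
\end{proof}

\subsection{The concentration of the mass}

\begin{lemma}\label{conc}
Let $v\in H^1(\R^2)$ have critical mass, and let $\rho=|v|^2/M$. For all
$\xi\in\R^2$,
$$\left(1-|\widehat\rho(\xi)|\right)\nL{\nabla v}^2\leq6E(v)+\frac34M|\xi|^2.$$
\end{lemma}

\begin{proof}
After a translation of $v$, we may suppose that $r=\widehat\rho(\xi)$ belongs
to $[0,1]$. For $\gamma\in[0,2\pi]$ set
$$f(x)=\sqrt2\cos\frac{\xi\cdot x+\gamma}{2},\qquad\mbox{so that}\qquad
f^2=1+\cos(\xi\cdot x+\gamma).$$
Then $\nL{fv}^2=M(1+r\cos\gamma)$. An integration by parts gives
$$\nL{\nabla(fv)}^2=\int f^2|\nabla v|^2-\int f\Delta f\,|v|^2=
\int f^2\left(|\nabla v|^2+\frac{|\xi|^2}{4}|v|^2\right).$$
Thus the inequality \eqref{GN} for $fv$ reads
$$\int f^4|v|^4\leq
2\int(1+r\cos\gamma)f^2\left(|\nabla v|^2+\frac{|\xi|^2}{4}|v|^2\right).$$
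We now average in $\gamma$. At each point $x$, the mean of $f^4$ is $\frac32$,
and the mean of $(1+r\cos\gamma)f^2$ is
$1+\frac r2\cos(\xi\cdot x)\leq1+\frac r2$. Using \eqref{L4}, we get
$$3\nL{\nabla v}^2-6E(v)=\frac32\|v\|_4^4\leq
(2+r)\left(\nL{\nabla v}^2+\frac{M|\xi|^2}{4}\right).$$
Since $2+r\leq3$, the lemma follows.
\end{proof}

\subsection{Functions vanishing on a disc}

\begin{lemma}\label{hole}
Let $v\in H^1(\R^2)$ have critical mass, let $\rho=|v|^2/M$, and let
$\mu=\nL{\nabla v}/\nL{v}$. If $v$ vanishes on the disc $B(a,1/\mu)$, then
$$4\sqrt{E(v)}\geq M\mu\,\exp\left(-2\mu\int|x-a|\rho\right).$$
\end{lemma}

\begin{proof}
Replacing $v$ by $\mu^{-1}v(a+\cdot/\mu)$, which divides the energy by
$\mu^2$, we may suppose that $a=0$ and $\mu=1$. Set
$$w=|v|,\qquad\eta=e^{-2|x|},\qquad I=\int w\eta,$$
and use the norm $\|f\|_{H^1}^2=\nL{f}^2+\nL{\nabla f}^2$. Then
$\|w\|_{H^1}^2\leq\|v\|_{H^1}^2=2M$ and $\|\eta\|_{H^1}^2=\frac{5\pi}{8}<2$.
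Since $w$ vanishes on the unit disc, and
$\Delta\eta=(4-\frac{2}{|x|})\eta\geq2\eta$ outside this disc,
$$\langle w,\eta\rangle_{H^1}=\int w\,(\eta-\Delta\eta)\leq-I.$$
So the function $f=w+\frac I2\eta$ is larger than $w$, and yet
$$\|f\|_{H^1}^2\leq2M-I^2+\frac{I^2}{2}=2M-\frac{I^2}{2}.$$
By \eqref{L4} and \eqref{GN},
$$2M-4E(v)=\|w\|_4^4\leq\|f\|_4^4\leq\frac{\|f\|_{H^1}^4}{2M}\leq
\|f\|_{H^1}^2\leq2M-\frac{I^2}{2},$$
that is $I^2\leq8E(v)$. Finally, the inequalities of Jensen and H{\"o}lder
give
$$M\exp\left(-\frac43\int|x|\rho\right)\leq\int w^2\eta^{\frac23}\leq
\left(I^2\,\|w\|_4^4\right)^{\frac13}\leq\left(16ME(v)\right)^{\frac13}.$$
We conclude by raising this to the power $\frac32$.
\end{proof}

\section{The blow-up rate on plane domains}

In this section $u$ is a critical mass solution of $(S_\Omega)$ blowing up at
the finite time $T$.

\subsection{The lower bound}\label{rate}
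Fix $\xi\in\R^2$. Lemma \ref{speed}, applied to
$\theta=\cos(\xi\cdot x+\gamma)$ for all real $\gamma$, gives
\begin{equation}\label{lip}
|\widehat\rho_t(\xi)-\widehat\rho_s(\xi)|\leq V|\xi|\,(s-t),\qquad t<s<T.
\end{equation}
By Lemma \ref{conc}, $|\widehat\rho_s(\xi)|\to1$ as $s\to T$. Hence
$$|\widehat\rho_t(\xi)|\geq1-V(T-t)|\xi|.$$
As $\rho_t$ is in $L^2$, this forces $V>0$, that is $E_0>0$. By \eqref{L4} and
Plancherel's formula,
$$2\nL{\nabla u(t)}^2\geq M^2\nL{\rho_t}^2\geq
\frac{M^2}{4\pi^2}\int\big(1-V(T-t)|\xi|\big)_+^2\,d\xi
=\frac{M^2}{24\pi V^2(T-t)^2}.$$
Since $V^2=8E_0/M$, this is assertion i) of Theorem \ref{main}. \qed

\subsection{The blow-up point and the virial}\label{point}
In \cite{Ba} the existence of a blow-up point is proved for bounded domains
and assumed for unbounded ones. It holds in general.

\begin{corollary}
There is a point $x_0\in\overline\Omega$ for which \eqref{dirac} holds.
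\end{corollary}

\begin{proof}
By \eqref{lip} and Lemma \ref{conc}, $\widehat\rho_t$ converges locally
uniformly to a continuous function of modulus $1$. By L{\'e}vy's continuity
theorem, $\rho_t$ converges weakly to a probability measure $\nu$ on
$\overline\Omega$ with $|\widehat\nu|=1$. For every $\xi$,
\begin{equation}\label{double}
1-|\widehat\nu(\xi)|^2=\iint\big(1-\cos\xi\cdot(x-y)\big)\,d\nu(x)\,d\nu(y).
\end{equation}
The left-hand side vanishes, so $\nu$ is a Dirac mass.
\end{proof}

The next estimate is obtained in \cite{Ba}, near the time $T$, from the
spectral theory of the linearized operator around $Q$.

\begin{corollary}
Suppose that $\Omega$ has finite diameter $D$, and let
$\bar x(t)=\int x\rho_t$ be the center of mass. Then
$$M\leq\nL{\nabla u(t)}^2\int|x-\bar x(t)|^2\rho_t\leq6E_0D^2+\frac34\pi^2M.$$
\end{corollary}

\begin{proof}
The first inequality is the uncertainty principle. For the second one, write
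the identity \eqref{double} for $\rho_t$ and $\xi=\frac{\pi}{D}e_j$. Since
$1-\cos z\geq2z^2/\pi^2$ for $|z|\leq\pi$,
$$\frac{4}{D^2}\int|x_j-\bar x_j(t)|^2\rho_t\leq1-|\widehat\rho_t(\xi)|^2\leq
2\left(1-|\widehat\rho_t(\xi)|\right).$$
It remains to apply Lemma \ref{conc} and to sum over $j=1,2$.
\end{proof}

\section{Blow-up on the boundary}

\subsection{The rate at a boundary point}\label{bdry}
Let $u$ be as in assertion ii) of Theorem \ref{main}, with $x_0=0$. We apply
Lemma \ref{speed} to $\theta=\min(|x|,R)$. By \eqref{dirac},
$\int\theta\rho_s\to0$ as $s\to T$, so $\int\theta\rho_t\leq V(T-t)$. Letting
$R\to\infty$ gives
$$\int|x|\rho_t\leq V(T-t).$$

By the triangle condition, there is a constant $K$ such that, for every small
$r>0$, the complement of $\Omega$ contains a disc $B(a,r)$ with $|a|\leq Kr$.
For $t$ close to $T$ we may take $r=1/\mu$, where
$\mu=\nL{\nabla u(t)}/\sqrt M$. Then $u(t)$ vanishes on $B(a,1/\mu)$, and
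Lemma \ref{hole} gives
$$4\sqrt{E_0}\geq M\mu\,e^{-2V(T-t)\mu-2K}.$$
Taking logarithms and using assertion i), we find constants $C$ and $C'$,
independent of $t$, such that
$$2V(T-t)\,\mu\geq\log\mu-C\geq\log\frac{1}{T-t}-C'.$$
Since $\frac{\sqrt M}{2V}=\frac{M}{4\sqrt{2E_0}}$, this is assertion ii), and
Theorem \ref{main} is proved. \qed

\subsection{Non-explosion in sectors}\label{sector}
The following result is due to Banica (\cite[Theorem 1.7]{Ba}). As in
\cite{Me} and \cite{Ba}, the idea is to produce a critical mass function of
zero energy. Lemma \ref{hole} then replaces the variational characterization
of $Q$.

\begin{theorem}
Let $\Omega$ be an open sector with vertex $0$ and angle less than $2\pi$, for
instance a half-plane. No critical mass solution of $(S_\Omega)$ blows up at
$0$ in finite time.
\end{theorem}

\begin{proof}
Suppose that $u$ is such a solution. The function $\theta=\min(|x|,R)^2$
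satisfies $|\nabla\theta|^2\leq4\theta$. So, by \eqref{CS},
$(\int\theta\rho_t)^{1/2}$ is $V$-Lipschitz in $t$, and by \eqref{dirac} it
tends to $0$ as $t\to T$. Letting $R\to\infty$, we see that $\nL{xu(t)}$ is
Lipschitz in $t$, and that
\begin{equation}\label{var}
\nL{xu(t)}^2\leq8E_0(T-t)^2.
\end{equation}
Being weakly continuous with a continuous norm, $t\mapsto xu(t)$ is continuous
in $L^2$.

The sector is invariant under dilations. Hence the pseudo-conformal transform
$$v(s,y)=\frac1s\,e^{i\frac{|y|^2}{4s}}\,u\left(T-\frac1s,\frac ys\right),
\qquad s\geq\frac1T,$$
is continuous with values in $H^1_0(\Omega)$, and it is a critical mass
solution of $(S_\Omega)$. Let $t=T-\frac1s$. We add the expansions
\eqref{phase} for $\theta=|x|^2/4$ and $\alpha=\pm s$, which are valid because
$xu(t)\in L^2$. Both energies being nonnegative, we get from \eqref{var}
$$s^2E(v(s))=E\big(e^{is\frac{|x|^2}{4}}u(t)\big)\leq
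2E_0+\frac{s^2}{4}\nL{xu(t)}^2\leq4E_0.$$
The energy of $v$ is conserved, so it is zero. But $v(s)$ has finite variance
and vanishes on discs of every radius. By Lemma \ref{hole} its energy is
positive, a contradiction.
\end{proof}

\end{document}
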